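\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\dv}{div}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
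\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfemph}[1]{\textit{\textbf{#1}}}

\title[Dg manifolds, symbol sequences and the Atiyah class]{Dg manifolds, symbol sequences\\ and the Atiyah class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Atiyah class of a dg manifold, or of a dg Lie algebroid, is known to vanish exactly when some formal exponential map is an isomorphism of dg coalgebras. We weaken this condition in two ways. First, any homotopy equivalence of dg modules between symmetric tensors and differential operators forces the Atiyah class to vanish, even if it ignores the filtrations and the coproducts. Second, for every $k\geq 2$, we give a necessary and sufficient condition for the $k$-th symbol sequence to split. Let $-n$ be the superdimension. If $n\leq 1$ or $k<n$, this single splitting is equivalent to the vanishing of the Atiyah class. If $k>n\geq 2$, it is equivalent to the vanishing of the Atiyah class tensored with the identity of $S^{n+1}T$. For $k=n$, there is one further obstruction, carried by the Berezinian. Consequently, the first order $k\geq2$ in which the symbol sequence splits is $2$, $n$, $n+1$ or $\infty$. Examples show that this list cannot be shortened.
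\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the criterion of Seol, Sti\'enon and Xu \cite{SSX} for the existence of formal exponential maps on dg manifolds. We ask how little of such a map is needed to force the Atiyah class to vanish, and what can exist when the class does not vanish.

A \bfemph{dg manifold} $(\cM,Q)$ consists of a $\ZZ$-graded manifold and a square-zero vector field of degree $+1$ on it. Lie algebras, foliations, complex manifolds and derived intersections all provide examples. The \bfemph{Atiyah class} $\alpha$ of $(\cM,Q)$ is the obstruction to the existence of a $Q$-invariant affine connection \cite{MSX}. It extends the class introduced by Atiyah in complex geometry \cite{Atiyah}, whose relation with the formal neighborhood of the diagonal was discovered by Kapranov \cite{Kapranov}.

An affine connection $\nabla$ determines a formal exponential map, or PBW map,
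\[ \pbw^\nabla:\Gamma\big(S(T_\cM)\big)\to\cD(\cM), \]
which is an isomorphism of filtered coalgebras from symmetric tensors to differential operators \cite{LS}. The first main theorem of \cite{SSX} says that $\alpha=0$ if and only if $\pbw^\nabla$ commutes with $Q$ for some torsion-free $\nabla$. Criteria of the same kind hold for inclusions of Lie algebras and of Lie algebroids \cite{CCT,Calaque,LSX}. Bandiera, Seol, Sti\'enon and Xu \cite{BSSX} have since treated all dg Lie algebroids, which cover both dg manifolds and Lie pairs. They prove that the Kapranov $L_\infty[1]$ algebra of a dg Lie algebroid is linearizable over the dg algebra of functions if and only if the Atiyah class vanishes.

We work in the generality of \cite{BSSX}. Let $L$ be the module of sections of a dg Lie algebroid over $(\cM,Q)$, let $U$ be its universal enveloping algebra, and let $\alpha$ be its Atiyah class. For the tangent algebroid, $L=\Gamma(T_\cM)$ and $U=\cD(\cM)$. The criteria just recalled compare $SL$ with $U$ as coalgebras or as filtered modules. Our first result, whose proof is short, shows that neither structure is needed.

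\begin{introthm}[Theorem~\ref{thm:unfiltered}]\label{thm:A}
The Atiyah class vanishes if and only if $SL$ and $U$ are homotopy equivalent as dg modules over $(C^\infty(\cM),Q)$.
\end{introthm}

A quasi-isomorphism is not enough; see Example~\ref{ex:sl2}.

The main problem of this paper is to treat one order at a time. The component of order $k$ of a $Q$-invariant formal exponential map splits the \bfemph{$k$-th symbol sequence}
\begin{equation}\label{eq:Sk}\tag{$\Sigma_k$}
0\to U^{\leq k-1}\to U^{\leq k}\to S^kL\to 0
\end{equation}
of dg modules. Does the splitting of one such sequence, with $k\geq2$, imply $\alpha=0$? For the holomorphic tangent bundle of a compact complex manifold it does, by a theorem of Jahnke and Radloff on jet sequences \cite[Theorem~2.1]{JR}, applied to the trivial line bundle. For dg manifolds, the answer depends on the integer
\[ n=(\text{odd rank of }L)-(\text{even rank of }L), \]
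which is the negative of the superrank. Write $\cB=\Ber(L^\vee)$ for the Berezinian line bundle and $J^n\cB$ for its bundle of $n$-jets.

\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:B}
Let $k\geq 2$.
\begin{enumerate}
\item[(i)] If $n\leq 1$ or $k<n$, then \eqref{eq:Sk} splits if and only if $\alpha=0$.
\item[(ii)] If $k>n\geq 2$, then \eqref{eq:Sk} splits if and only if $\alpha\otimes\id_{S^{n+1}L}=0$.
\item[(iii)] If $k=n$, then \eqref{eq:Sk} splits if and only if $\alpha\otimes\id_{S^{n+1}L}=0$ and the projection $J^n\cB\to\cB$ has a section as a map of dg modules.
\end{enumerate}
\end{introthm}

Complex manifolds, foliations and Lie pairs have $n\leq0$. For them, a splitting in any one order $k\geq 2$ therefore implies that an entire invariant formal exponential map exists. Cases (ii) and (iii) concern negative superdimension, as for Lie algebroids of large rank or derived manifolds of negative virtual dimension. Together, the three cases yield a complete classification.

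\begin{introthm}[Corollary~\ref{cor:kappa} and Proposition~\ref{prop:sharp}]\label{thm:C}
The integers $k\geq2$ for which \eqref{eq:Sk} splits are exactly those with $k\geq\kappa$, where
\[ \kappa\in\{2,\infty\}\quad\text{if }n\leq1,\qquad\qquad \kappa\in\{2,n,n+1,\infty\}\quad\text{if }n\geq2. \]
Moreover, $\kappa=2$ if and only if $\alpha=0$. For every $n$, each of these values is attained by a dg manifold.
\end{introthm}

The simplest examples with $2<\kappa<\infty$ are Lie algebras, for which $S^{n+1}L=0$. The phenomenon is not limited to this degenerate situation: in Example~\ref{ex:sphere}, no symmetric power of $L$ is contractible. Example~\ref{ex:secondary} shows that, in the critical order $k=n$, the first obstruction to a splitting can vanish although no splitting exists. This happens in no other order.

The proofs use the $\mathfrak{sl}_2$-action on symbols from classical invariant theory \cite{Howe}. Exceptional behavior in negative superdimension is also familiar from projectively equivariant quantization \cite{MR}. The idea of producing splittings by iterating invariant connections is taken from \cite{CCT}. Here we apply it to bundles that have invariant connections although $L$ itself has none. For the critical order, we construct an invariant differential operator that plays the role of the Berezin integral.

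We leave one question open: whether an \emph{unfiltered} isomorphism of dg modules $S^{\leq k}L\cong U^{\leq k}$, for a single finite $k\geq2$, always implies $\alpha=0$.

\bigskip
\textbf{Notations and conventions.}
The ground field $\KK$ is $\RR$ or $\CC$. Graded manifolds are as in \cite[Section~2]{SSX}; they are finite dimensional, and we assume that their support is connected. We put $R=C^\infty(\cM)$. Tensor products, duals, symmetric and exterior powers and $\Hom$ are taken over $R$ in the graded sense, with Koszul signs understood. Exterior degree is not counted in the degree. All differentials induced by $Q$ are again written $Q$. An element or an operator is \bfemph{invariant} if it has degree $0$ and is $Q$-closed. A \bfemph{dg map} is an invariant $R$-linear map. Splittings are dg maps, and homotopies are $R$-linear.

\section{Preliminaries}

\subsection{dg Lie algebroids and differential operators}

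A \bfemph{dg Lie algebroid} over $(\cM,Q)$ is a graded Lie algebroid of finite rank together with a dg module structure on its module of sections $L$, such that $Q$ is a derivation of the bracket and of the action $L\times R\to R$ \cite{MSX,BSSX}. By a \bfemph{bundle} we mean a dg $R$-module that is finitely generated and projective as a graded module. A \bfemph{tensor bundle} is a finite tensor product of symmetric and exterior powers of $L$ and $L^\vee$.

The differential extends to a derivation of $U$ preserving the order filtration, and the associated graded algebra of $U$ is $SL$; see \cite{Rinehart,LS,BSSX}. We regard $U$ as a left $R$-module unless otherwise stated. For bundles $N$ and $Y$, put
\[ \Diff^{\leq j}(N,Y)=Y\otimes U^{\leq j}\otimes N^\vee, \]
where the second tensor product uses the right $R$-module structure of $U$. Its elements are called \bfemph{operators} from $N$ to $Y$ of order at most $j$. They can be viewed as right $U$-linear maps $N\otimes U\to Y\otimes U$, and are composed as such. For the tangent algebroid they are the usual differential operators. Operators of negative order are zero. Taking symbols gives an exact sequence of complexes
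\[ 0\to\Diff^{\leq j-1}(N,Y)\to\Diff^{\leq j}(N,Y)\to\Hom(N,Y\otimes S^jL)\to0, \]
and the symbol of a composite is the product of the symbols.

We have $\Hom(S^kL,U^{\leq k})=\Diff^{\leq k}(R,S^kL^\vee)$. Hence \emph{\eqref{eq:Sk} splits if and only if there is an invariant operator $R\to S^kL^\vee$ of order at most $k$ with symbol $\id_{S^kL}$.}

\subsection{Atiyah class}

A \bfemph{connection} on a dg module $Y$ is a map $\nabla:Y\to L^\vee\otimes Y$ of degree $0$ satisfying the Leibniz rule. Its \bfemph{Atiyah cocycle} $\At^\nabla=[Q,\nabla]$ is $R$-linear and closed of degree $1$. Every bundle has connections, and any two differ by an $R$-linear map. So the class of $\At^\nabla$ is independent of $\nabla$, and it vanishes if and only if the bundle has an invariant connection.

For $Y=L$, this class is the \bfemph{Atiyah class} $\alpha$. The skew-symmetric part of $\At^\nabla$ is $Q$ applied to the torsion. Using a torsion-free connection, we thus regard $\alpha$ as an element of $H^1(S^2L^\vee\otimes L)$, a direct summand of $H^1(L^\vee\otimes\End L)$. If $\alpha=0$, subtracting a symmetric primitive gives an invariant torsion-free connection.

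The module $U$ carries the \bfemph{tautological connection} $\nabla_Xu=Xu$. It is invariant because $Q$ is a derivation of $U$. Tensoring with it turns a connection on a bundle $Y$ into an operator $Y\to L^\vee\otimes Y$ of order $1$. The symbol of this operator is multiplication by the canonical element $\sE\in L^\vee\otimes L$.

\subsection{An action of \texorpdfstring{$\mathfrak{sl}_2$}{sl2}}

Consider the commutative dg algebra
\[ \cP=\bigoplus_{a,b\geq0}\cP^{a,b},\qquad \cP^{a,b}=S^aL^\vee\otimes S^bL\cong\Hom(S^aL,S^bL). \]
We normalize the pairings so that $\sE^m/m!$ corresponds to $\id_{S^mL}$. Besides multiplication by $\sE$, there is the contraction $\sF:\cP^{a,b}\to\cP^{a-1,b-1}$, the second-order operator extending the evaluation $L^\vee\otimes L\to R$. Both are dg maps.

For dual local frames $x^i$ and $p_i$, we have $\sE=\sum x^ip_i$ and $\sF=\sum\partial_{x^i}\partial_{p_i}$. An even pair $(x^i,p_i)$ contributes $+1$ to $\sF(\sE)$ and an odd pair contributes $-1$. Therefore $[\sF,\sE]=\sH$, where $\sH$ acts on $\cP^{a,b}$ by the \bfemph{weight} $a+b-n$. Thus $(\sE,\sH,-\sF)$ is an $\mathfrak{sl}_2$-triple, acting on $\cP$ and on its cohomology. By induction on $r$,
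\begin{align}
\sF\sE^r&=\sE^r\sF+r\sE^{r-1}(\sH+r-1),\label{eq:FEr}\\
\sF^r\sE&=\sE\sF^r+r\sF^{r-1}(\sH-r+1).\label{eq:FrE}
\end{align}

\subsection{Jets and the Berezinian}\label{sec:jets}

The dual $J^m=\Hom(U^{\leq m},R)$ of the coalgebra $U^{\leq m}$ is a commutative dg algebra. For the tangent algebroid, it consists of the functions on the $m$-th infinitesimal neighborhood of the diagonal. Its augmentation ideal $I$ satisfies $I^{m+1}=0$ and $I^i/I^{i+1}=S^iL^\vee$ for $i\leq m$.

Using the algebra map $j^m:R\to J^m$ given by $j^m(f)(u)=u(f)$, one defines the jet bundle $J^mY=J^m\otimes_{j^m}Y$. Then $\Diff^{\leq m}(Y,Y')=\Hom(J^mY,Y')$. An operator has order at most $i$ if and only if it kills $I^{i+1}J^mY$. Its symbol is then the induced map $S^iL^\vee\otimes Y\to Y'$.

Sections of $L$ act on $\cB=\Ber(L^\vee)$ by Lie derivatives, and the opposite of this action makes $\cB$ a right $U$-module \cite{Penkov,Chemla}. Explicitly, a local generator $\varrho$ of $\cB$ defines a divergence by $\cL_X\varrho=\dv(X)\varrho$, and a local anti-automorphism of $U$ by $f\mapsto f$ and $X\mapsto-X-\dv(X)$. Rescaling $\varrho$ conjugates this anti-automorphism. One obtains the \bfemph{formal adjoint}
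\begin{equation}\label{eq:adjoint}
\Diff^{\leq j}(N,Y)\xrightarrow{\ \cong\ }\Diff^{\leq j}(Y^\vee\otimes\cB,N^\vee\otimes\cB),
\end{equation}
which transposes symbols and multiplies them by $(-1)^j$. This map is canonical, so it commutes with the infinitesimal automorphism $Q$.

\section{Formal exponential map of dg Lie algebroids}

\subsection{The PBW map}

Let $\nabla$ be a torsion-free connection on $L$. The induced connection on $S^aL^\vee$, followed by multiplication, is an operator $\sD:S^aL^\vee\to S^{a+1}L^\vee$ with symbol $\sE$. Its power $\sD^k:R\to S^kL^\vee$ has symbol $\sE^k$. View $\sD^k/k!$ as a map $S^kL\to U^{\leq k}$. The identity $\sD^k=\sD\circ\sD^{k-1}$ is then the recursion defining the PBW map in \cite{LS,SSX}, so
\begin{equation}\label{eq:pbw}
\pbw^\nabla|_{S^kL}=\sD^k/k!.
\end{equation}
This map is an isomorphism of filtered graded coalgebras \cite{LS,BSSX}.

\begin{lemma}\label{lem:primary}
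If \eqref{eq:Sk} splits for some $k\geq 2$, then $\sE^{k-2}\alpha=0$ in $H^1(\cP^{k,k-1})$.
\end{lemma}

\begin{proof}
The commutator $A=[Q,\sD]$ has order zero. It is the $R$-linear derivation of $SL^\vee$ extending the map $L^\vee\to S^2L^\vee$ obtained from the Atiyah cocycle of the dual connection. Let $A$ act on the first factor of $\cP$. Then $A(\sE)$ is a nonzero constant multiple of $\At^\nabla$. The operator
\[ [Q,\sD^k]=\sum_{j=0}^{k-1}\sD^{k-1-j}A\,\sD^j \]
has order at most $k-1$, and its symbol is
\[ \sum_{j=0}^{k-1}\sE^{k-1-j}A(\sE^j)=\binom k2\sE^{k-2}A(\sE). \]
Suppose that $P$ is an invariant operator with symbol $\sE^k$. Then $\sD^k-P$ has order at most $k-1$, and its symbol is a primitive of this cocycle.
\end{proof}

\subsection{Equivalences of dg modules}

\begin{theorem}\label{thm:unfiltered}
For any dg Lie algebroid, the following are equivalent.
\begin{enumerate}
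\item[(i)] The Atiyah class $\alpha$ vanishes.
\item[(ii)] For some torsion-free $\nabla$, the map $\pbw^\nabla$ is an isomorphism of dg coalgebras.
\item[(iii)] The dg modules $SL$ and $U$ are homotopy equivalent.
\item[(iv)] There are dg maps $i:L\to U$ and $r:U\to L$ with $ri$ homotopic to $\id_L$.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is due to \cite{SSX,BSSX}. The rest is a homotopy version of the classical fact that direct summands inherit connections.

\begin{proof}
If $\alpha=0$, choose $\nabla$ invariant and torsion-free. Then $\sD$ is invariant, and (ii) follows from \eqref{eq:pbw}. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

Assume (iv), and write $\id-ri=[Q,h]$. For any connection $\nabla$ on $L$, the formula
\[ \nabla'_XY=r\big(X\cdot i(Y)\big)+(\id-ri)\nabla_XY \]
defines another connection. Its first term commutes with $Q$. Hence
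\[ \At^{\nabla'}=[Q,h]\circ\At^\nabla=Q\big(h\circ\At^\nabla\big), \]
and $\alpha=0$.
\end{proof}

\section{Atiyah class and symbol sequences}

\subsection{The splitting theorem}

For $n\geq 2$, consider the condition
\begin{equation}\label{eq:N}\tag{N}
\alpha\otimes\id_{S^{n+1}L}=0\quad\text{in }H^1\big(S^2L^\vee\otimes L\otimes\End(S^{n+1}L)\big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $k\geq2$.
\begin{enumerate}
\item[(i)] If $n\leq1$ or $k<n$, then \eqref{eq:Sk} splits if and only if $\alpha=0$.
\item[(ii)] If $k>n\geq2$, then \eqref{eq:Sk} splits if and only if \eqref{eq:N} holds.
\item[(iii)] If $k=n$, then \eqref{eq:Sk} splits if and only if \eqref{eq:N} holds and $J^n\cB\to\cB$ has a dg section.
\end{enumerate}
\end{theorem}

The theorem rests on two propositions, which are proved in the next two subsections.

\begin{proposition}\label{prop:generic}
Let $k\geq 2$.
\begin{enumerate}
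\item[(a)] If $\sE^{k-2}\alpha=0$ and $\alpha\neq0$, then $2\leq n\leq k$.
\item[(b)] If $\sE^{k-2}\alpha=0$ and $n\geq2$, then \eqref{eq:N} holds.
\item[(c)] If $k>n\geq2$ and \eqref{eq:N} holds, then \eqref{eq:Sk} splits.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:critical}
Assume that $n\geq2$ and that \eqref{eq:N} holds. Then $(\Sigma_n)$ splits if and only if $J^n\cB\to\cB$ has a dg section.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha=0$, all symbol sequences split by Theorem~\ref{thm:unfiltered}. If \eqref{eq:Sk} splits, then $\sE^{k-2}\alpha=0$ by Lemma~\ref{lem:primary}. Thus (i) follows from part (a) of Proposition~\ref{prop:generic}, and (ii) follows from parts (b) and (c). Finally, (iii) follows from part (b) and Proposition~\ref{prop:critical}.
\end{proof}

\begin{corollary}\label{cor:kappa}
The integers $k\geq2$ for which \eqref{eq:Sk} splits are those with $k\geq\kappa$, where $\kappa\in\{2,\infty\}$ if $n\leq1$, and $\kappa\in\{2,n,n+1,\infty\}$ if $n\geq2$. We have $\kappa=2$ if and only if $\alpha=0$. For $k\neq n$, the sequence \eqref{eq:Sk} splits if and only if $\sE^{k-2}\alpha=0$.
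\end{corollary}

\begin{proof}
If $\alpha=0$, then $\kappa=2$. Suppose that $\alpha\neq0$. Then $(\Sigma_2)$ does not split, by Lemma~\ref{lem:primary}. If $n\leq1$ or if \eqref{eq:N} fails, no sequence splits. Otherwise, the sequences split for $k>n$ and do not split for $k<n$. The last assertion combines Lemma~\ref{lem:primary} with Proposition~\ref{prop:generic}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:generic}}

Each of the three assertions is obtained from one lemma.

\begin{lemma}\label{lem:sl2}
If $\alpha\neq0$ and $\sE^{k-2}\alpha=0$, then $2\leq n\leq k$.
\end{lemma}

\begin{proof}
The class $\alpha\in H^1(\cP^{2,1})$ has weight $3-n$, and $\sF^2\alpha=0$. The $\mathfrak{sl}_2$-module it generates is spanned by the classes $\sF^a\sE^b\alpha$ with $b<k-2$. This module is finite dimensional, because $\sF$ is locally nilpotent. Decompose it into irreducible submodules, and pick a nonzero component of $\alpha$.

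Since $\sF^2\alpha=0$, this component is $\sE^rv$ for a lowest weight vector $v$ and some $r\in\{0,1\}$. The weight of $v$ is $-m$, where $m=n-3+2r$. We have $\sE^sv\neq0$ precisely for $0\leq s\leq m$. Therefore $r\leq m<k-2+r$, that is, $3-r\leq n\leq k-r$.
\end{proof}

\begin{lemma}\label{lem:polarization}
If $n\geq2$ and $\sE^j\alpha=0$ for some $j\geq 0$, then \eqref{eq:N} holds.
\end{lemma}

\begin{proof}
The algebra $\cP\otimes\cP$ is generated by two copies of $L^\vee$ and two copies of $L$. Let $\xi$ be the $R$-linear derivation that maps the first copy of $L^\vee$ identically to the second and kills the other generators. Define $\pi$ in the same way for $L$. Both commute with $Q$, so they are derivations of the cohomology algebra.

Put $e=\sE\otimes1$. If a class $v$ satisfies $e^jv=0$, then
\[ e^{j+1}\xi(v)=\xi(e^{j+1}v)-(j+1)\,\xi(e)\,e^jv=0, \]
and likewise $e^{j+1}\pi(v)=0$. Apply this three times, starting from $v=\alpha\otimes1$. Since $\xi^2\pi(\alpha\otimes1)=2(1\otimes\alpha)$, we obtain $\sE^m\otimes\alpha=0$ for all $m\geq j+3$.

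Now apply $\sF\otimes\id$. By \eqref{eq:FEr},
\[ \sF(\sE^m)=m(m-1-n)\sE^{m-1}, \]
and the coefficient is nonzero for $m>n+1$. Descending induction on $m$ gives $\sE^{n+1}\otimes\alpha=0$, which is \eqref{eq:N}.
\end{proof}

Call a tensor bundle \bfemph{negligible} if one of its factors is $S^mL$ or $S^mL^\vee$ with $m>n$.

\begin{lemma}\label{lem:lifting}
Assume that $n\geq2$ and that \eqref{eq:N} holds. Let $N$ and $Y$ be bundles, and let $\phi:N\to Y\otimes S^jL$ be a composite of dg maps passing through a negligible bundle. Then $\phi$ is the symbol of an invariant operator $N\to Y$ of order at most $j$.
\end{lemma}

\begin{proof}
We first show that every negligible bundle $Z$ has an invariant connection. Write $Z=X\otimes Z'$, where $X$ is $S^mL$ or $S^mL^\vee$ and $m>n$. Multiplying \eqref{eq:N} by $\sE^{m-n-1}$ gives $\alpha\otimes\id_X=0$.

Let $\rho:\End L\to\End Z$ be the natural action by derivations; it is a dg map. A connection $\nabla$ on $L$ induces one on $Z$ with Atiyah cocycle $(\id\otimes\rho)(\At^\nabla)$. This is the image of the exact cocycle $\At^\nabla\otimes\id_X$ under the dg map
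\[ L^\vee\otimes\End L\otimes\End X\to L^\vee\otimes\End Z,\qquad
\lambda\otimes a\otimes b\mapsto\lambda\otimes\rho(a)\circ(b\otimes\id_{Z'}). \]
Hence the Atiyah class of $Z$ vanishes.

To prove the lemma, we may assume that $N$ is negligible. Then every $(L^\vee)^{\otimes i}\otimes N$ is negligible, and we choose an invariant connection on each. Compose $j$ of these connections and multiply the factors $L^\vee$. This gives an invariant operator $N\to S^jL^\vee\otimes N$ whose symbol is multiplication by $\sE^j=j!\,\id_{S^jL}$. Follow it by the dg map $S^jL^\vee\otimes N\to Y$ corresponding to $\phi/j!$. The result is invariant and has symbol $\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Parts (a) and (b) are Lemmas~\ref{lem:sl2} and~\ref{lem:polarization}. For (c), view $\id_{S^kL}$ as a dg map $R\to S^kL^\vee\otimes S^kL$. Its target is negligible, so Lemma~\ref{lem:lifting} applies.
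\end{proof}

\subsection{Proof of Proposition~\ref{prop:critical}}

Throughout this subsection, $n\geq2$ and \eqref{eq:N} holds. The bundle $S^nL$ is not negligible, so a new construction is needed. On a purely odd space of dimension $n$, Berezin integration is a natural operator $S^nL\to R$ of order $n$ that takes values in the constants. The next lemma provides a substitute in general.

\begin{lemma}\label{lem:berezin}
There is an invariant operator $B:S^nL\to R$ of order at most $n$ with symbol $\id_{S^nL}$.
\end{lemma}

\begin{proof}
The Chevalley--Eilenberg differential of the left $U$-module $U$ defines invariant operators $d:\Lambda^aL^\vee\to\Lambda^{a+1}L^\vee$ with $d^2=0$. For the tangent algebroid, $d$ is the de Rham differential. Its symbol is the Koszul differential
\[ \delta:\Lambda^aL^\vee\otimes S^jL\to\Lambda^{a+1}L^\vee\otimes S^{j+1}L, \]
which multiplies by the canonical element. Let $\delta^*$ be the contraction in the opposite direction. In a local frame one finds
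\[ \delta\delta^*+\delta^*\delta=j-a-n\qquad\text{on }\Lambda^aL^\vee\otimes S^jL. \]
So, for each $w<n$, the subcomplex on which $j-a=w$ is contracted by the dg map $h=\delta^*/(w-n)$.

Put $K_a=\Lambda^aL^\vee\otimes S^{n+a}L$. Then $K_0=S^nL$, the bundles $K_a$ with $a\geq1$ are negligible, and $\delta$ maps $K_a$ to $K_{a+1}$. For every $a\geq0$, choose an operator $B_a:K_a\to\Lambda^aL^\vee$ of degree $0$ and order at most $n+a$ with symbol $\id_{K_a}$. By Lemma~\ref{lem:lifting}, we can take $B_a$ invariant for $a\geq1$. Set
\[ \epsilon_a=dB_a-B_{a+1}\delta,\qquad\text{so that}\qquad d\epsilon_a+\epsilon_{a+1}\delta=0. \]
The leading symbols of the two terms of $\epsilon_a$ cancel. Thus the following assertion holds for $w=n-1$:
\begin{equation}\label{eq:order}
\epsilon_a\text{ has order at most }w+a+1\text{ for all }a\geq0.
\end{equation}

Suppose that \eqref{eq:order} holds for some $w<n$. We modify the $B_a$ so that it holds for $w-1$. The symbols $\bar\epsilon_a:K_a\to\Lambda^{a+1}L^\vee\otimes S^{w+a+1}L$ satisfy
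\[ \delta\bar\epsilon_a+\bar\epsilon_{a+1}\delta=0, \]
and they are dg maps for $a\geq1$. Choose operators $C_a:K_a\to\Lambda^aL^\vee$ of degree $0$ and order at most $w+a$ with symbols $h\bar\epsilon_a$. By Lemma~\ref{lem:lifting}, we can take them invariant for $a\geq1$. Replace $B_a$ by $B_a-C_a$. This preserves the leading symbol of $B_a$, and its invariance for $a\geq1$. It changes $\bar\epsilon_a$ into
\[ \bar\epsilon_a-\delta h\bar\epsilon_a+h\bar\epsilon_{a+1}\delta
=\bar\epsilon_a-(\delta h+h\delta)\bar\epsilon_a=0, \]
as required.

After finitely many steps, \eqref{eq:order} holds with $w=-2$, so $\epsilon_0=0$. Then $dB_0=B_1\delta$ is invariant, and therefore $d\circ[Q,B_0]=0$. The operator $[Q,B_0]$ has order at most $n-1$, since the symbol of $B_0$ is invariant. If it were nonzero, its leading symbol would take values in the kernel of $\delta$ on $S^jL$ for some $j<n$. This kernel is zero, because $\delta^*\delta=j-n$ on $S^jL$. Hence $B=B_0$ is invariant.
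\end{proof}

\begin{lemma}\label{lem:traceless}
Let $0\leq i\leq n$. The map $\sE^i:\cP^{n-i,0}\to\cP^{n,i}$ is injective, and
\[ \cP^{n,i}=\sE^i\cP^{n-i,0}\oplus\ker\sF^i \]
as dg modules. Every invariant element of the second summand is the symbol of an invariant operator $R\to S^nL^\vee$ of order at most $i$.
\end{lemma}

\begin{proof}
Elements of $\cP^{n-i,0}$ have weight $-i$ and are killed by $\sF$. By \eqref{eq:FEr}, $\sF^i\sE^i$ acts on them by the nonzero scalar $(-1)^i(i!)^2$. This proves the injectivity and the decomposition.

Elements of $\cP^{n,i}$ have weight $i$. Let $c\in\cP^{n,i}$ be invariant with $\sF^rc=0$, where $1\leq r\leq i$. By \eqref{eq:FrE}, the invariant element
\[ c-\frac{\sF\sE c}{r(i-r+1)} \]
is killed by $\sF^{r-1}$. Induction on $r$ shows that $c=\sF c'$ for some invariant $c'\in\cP^{n+1,i+1}$. Thus the dg map $c:R\to S^nL^\vee\otimes S^iL$ passes through the negligible bundle $\cP^{n+1,i+1}$, and Lemma~\ref{lem:lifting} applies.
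\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Let $\cG=\Hom(\cB,J^n\cB)$. This is a dg $J^n$-module with $I^j\cG/I^{j+1}\cG=S^jL^\vee$ for $0\leq j\leq n$. The dg sections of $J^n\cB\to\cB$ are the invariant elements $g\in\cG$ with $g\equiv1$ modulo $I\cG$.

Take the formal adjoint \eqref{eq:adjoint} of the operator $(-1)^nB$ of Lemma~\ref{lem:berezin}. It is a dg map $J^n\cB\to S^nL^\vee\otimes\cB$, or equivalently a dg map $b:\cG\to S^nL^\vee$. This map is the identity on $I^n\cG=S^nL^\vee$. Define a dg map
\[ \Phi:\cG\to\Hom(J^n,S^nL^\vee)=\Diff^{\leq n}(R,S^nL^\vee),\qquad \Phi(g)(v)=b(gv). \]
If $g\in I^{n-i}\cG$ has leading term $\bar g\in S^{n-i}L^\vee$, then $\Phi(g)$ has order at most $i$ and symbol $\sE^i\bar g/i!$. By Lemma~\ref{lem:traceless}, it follows that $\Phi(g)$ has order at most $i$ if and only if $g\in I^{n-i}\cG$. In particular, $\Phi$ is injective.

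If $g\equiv1$ is invariant, then $\Phi(g)$ is invariant with symbol $\id_{S^nL}$. So $(\Sigma_n)$ splits.

Conversely, suppose that $(\Sigma_n)$ splits. We claim that, for each $i$ with $-1\leq i\leq n-1$, there exist an element $g\equiv1$ of degree $0$ and an invariant operator $P$ such that $W=P-\Phi(g)$ has order at most $i$. For $i=n-1$, take $P$ to be the splitting and $g$ to be any lift of $1$ of degree $0$.

Suppose the claim holds for some $i\geq0$. The operator $\Phi(Qg)=-QW$ has order at most $i$, so $Qg\in I^{n-i}\cG$. Hence the symbol $\bar W$ of $W$ satisfies $Q\bar W\in\sE^i\cP^{n-i,0}$. Write
\[ \bar W=\sE^iv/i!+c,\qquad v\in\cP^{n-i,0},\quad \sF^ic=0. \]
The decomposition is compatible with $Q$, so $c$ is invariant. By Lemma~\ref{lem:traceless}, $c$ is the symbol of an invariant operator $C$ of order at most $i$. Lift $v$ to an element $g'\in I^{n-i}\cG\subset I\cG$ of degree $0$. The pair $(g+g',P-C)$ proves the claim for $i-1$.

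For $i=-1$, the claim says that $\Phi(g)=P$ is invariant. Since $\Phi$ is injective, $g$ is invariant, and it is the required section.
\end{proof}

\section{Examples}

In this section, $L$ is always the tangent algebroid of a dg manifold.

\subsection{dg manifolds associated to Lie algebras}

\begin{proposition}\label{prop:sharp}
For every integer $n$, each value of $\kappa$ allowed by Corollary~\ref{cor:kappa} is attained by a dg manifold of superdimension $-n$.
\end{proposition}

\begin{proof}
Taking $Q=0$ gives $\kappa=2$. Now let $\frakg$ be a nonabelian Lie algebra, and equip $\cM=\frakg[1]\times\RR^m$ with the Chevalley--Eilenberg differential. Then $n=\dim\frakg-m$. The Atiyah cocycle of the trivial connection is the Hessian of $Q$, which is the bracket of $\frakg$ up to sign. Since $Q$ vanishes to second order at the origin, every exact tensor vanishes there. Hence $\alpha\neq0$.

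If $m\geq1$, every $S^jL$ has nonzero fiber at the origin. For $n\geq2$, the same argument then shows that \eqref{eq:N} fails. So $\kappa=\infty$, and every integer $n$ arises in this way.

If $m=0$, then $S^{n+1}L=0$ and \eqref{eq:N} holds. Thus $\kappa\in\{n,n+1\}$. The coordinate generator $\varrho$ of $\cB$ satisfies $Q\varrho=\mu\varrho$, where $\mu=\pm\operatorname{tr}\operatorname{ad}\in\frakg^\vee$.

If $\frakg$ is unimodular, the $R$-linear map $\varrho\mapsto1\otimes\varrho$ is a dg section of $J^n\cB\to\cB$, so $\kappa=n$. If $\frakg$ is not unimodular, the Atiyah cocycle $\pm d\mu$ of $\cB$ is nonzero at the origin. Then $\cB$ has no invariant connection. So even $J^1\cB\to\cB$ has no dg section, and $\kappa=n+1$.

Non-unimodular Lie algebras exist in every dimension $n\geq2$. Nonabelian unimodular ones exist in every dimension $n\geq3$.
\end{proof}

\begin{example}\label{ex:sl2}
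Let $\cM=\mathfrak{sl}_2[1]$. Then $\alpha\neq0$, $U=U^{\leq3}$, and $(\Sigma_3)$ splits. Up to shifts, $L$ and $S^2L$ are the Chevalley--Eilenberg complex of the adjoint representation, which is acyclic. Hence $U^{\leq2}/R$ is acyclic too. The projection $SL\to R\oplus S^3L$ is thus a quasi-isomorphism, and so is the map $R\oplus S^3L\to U$ given by the splitting. Therefore, in Theorem~\ref{thm:unfiltered}, homotopy equivalence cannot be weakened to quasi-isomorphism.
\end{example}

\subsection{dg manifolds associated to closed forms}

Let $N$ be a manifold and $W$ a graded vector space. Equip $\cM=T_N[1]\times W$ with a homological vector field $Q=d_N+Q_W$, where $d_N$ is the de Rham differential and $Q_W$ is tangent to $W$.

The vector fields tangent to $W$ form a dg submodule $V\subset L$. The quotient is the pullback of the tangent bundle of $T_N[1]$, which is contractible by Cartan's formula. So $L$ is the direct sum of $V$ and a contractible bundle. We may therefore compute the cohomology of tensor bundles, together with $\sE$ and $\sF$, using $V$ in place of $L$. Restricting the Atiyah cocycle of a product connection shows that $\alpha$ corresponds to the Hessian of $Q_W$ along $W$.

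\begin{example}\label{ex:sphere}
Let $\frakg$ be a nonabelian Lie algebra of dimension $n$, and let $W=\frakg[-1]\times T_{\RR^m}[-1]$ with $m\geq1$. The sum $q$ of the Chevalley--Eilenberg and de Rham differentials is a square-zero vector field of degree $-1$ on $W$. Let $N$ be the $2$-sphere with an area form $\omega$, and put $Q_W=\omega q$. Then $\cM$ has superdimension $-n$. At each point of its support, the tangent complex has cohomology of dimension $(m|m+n)$. So no $S^kL$ is contractible.

For a tensor $t$ on $W$, the cocycle $\omega t$ is exact if and only if $t$ lies in the image of $\cL_q$. Indeed, $Q(t')=\omega\cL_qt'$ for every tensor $t'$ on $W$. Conversely, the component of a primitive of $\omega t$ in form degree $0$ is constant along $N$, and integration over $N$ gives the claim.

Now $\alpha=[\omega t]$, where $t$ is the Hessian of $q$. At the origin, a tensor in the image of $\cL_q$ has no component with all indices in $\frakg$, whereas this component of $t$ is the bracket. Hence $\alpha\neq0$.

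On the other hand, the tangent bundle of $(W,q)$ is the sum of a contractible bundle and a purely odd bundle of rank $n$. Its $(n+1)$-st symmetric power is contractible, so $t\otimes\id$ lies in the image of $\cL_q$. Hence \eqref{eq:N} holds, and $\kappa\in\{n,n+1\}$.
\end{example}

\begin{example}\label{ex:secondary}
Let $N=\CC P^2$ with K\"ahler form $\omega$, and let $W$ have coordinates $\xi^1,\xi^2,\xi^3,\zeta$ of degree $-1$. Put
\[ q=\xi^2\xi^3\partial_{\xi^1}+\xi^3\xi^1\partial_{\xi^2}+\xi^1\xi^2\partial_{\xi^3},\qquad
c=\xi^1\xi^2\xi^3,\qquad Q_W=\omega q+\omega^2c\,\zeta\partial_\zeta. \]
Then $Q^2=0$, because $q^2=0$ and $\omega^3=0$. Here $n=4$, and \eqref{eq:N} holds because $S^5V=0$. The canonical Berezin volume of $T_N[1]$ and the coordinates of $W$ trivialize $\cB$. The corresponding divergence of $Q$ is $\mu=\pm\omega^2c$.

We first show that $\sE^2\alpha=0$. For $V$, the split surjection $\sF^3:\cP^{4,3}\to\cP^{1,0}$ is an isomorphism, since both sides have rank $4$. By \eqref{eq:FEr}, $\sF^3\sE^2\alpha$ is a multiple of $\sF\alpha$. The latter is a multiple of the class of the differential of $\mu$ along $W$. A direct computation gives $\cL_q\big(\sum\xi^ad\xi^a\big)=-dc$. Hence $\omega^2dc=-Q\big(\omega\sum\xi^ad\xi^a\big)$ is exact, and $\sE^2\alpha=0$.

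Nevertheless, $(\Sigma_4)$ does not split. Otherwise, Proposition~\ref{prop:critical} would give an element $g\in1+I\subset J^4$ of degree $0$ with $Qg=(\mu-j^4\mu)g$. The dg map $(z,w)\mapsto\big((z,0),(z,w)\big)$ from $\cM$ to $\cM\times\cM$ factors through the fourth infinitesimal neighborhood of the diagonal. Pulling $g$ back along it gives a unipotent function $g'$ with $\mu=-Q(\log g')$. But consider the functional that extracts the coefficient of the monomial $c$ and integrates it over $N$. It kills the image of $Q$, and it does not kill $\mu$. This is a contradiction.

So $\kappa=5$, and the last assertion of Corollary~\ref{cor:kappa} does not extend to $k=n$.
\end{example}

\end{document}
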